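\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{proposition}{Proposition}[section]
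\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke lines and stability of Picard bundles]{Hecke lines and
stability of orthogonal Picard bundles in every genus and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Picard sheaf on the moduli stack of orthogonal bundles
of rank $r\geq 3$ over a compact Riemann surface of genus $g\geq 2$ is
stable whenever it is nonzero. For any almost simple group and any
nontrivial irreducible representation, we prove stability once the Euler
characteristic exceeds an explicit bound independent of the curve. An
example shows that some such condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

Given a family of vector bundles on a compact Riemann surface $X$ of
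genus $g\geq 2$, its direct image on the parameter space is called the
Picard sheaf. The general fiber is a space of sections $H^0(X,E)$. On a
moduli space without a universal family one uses the projectivized Picard
bundle instead. Stability of Picard bundles was proved on the Jacobian in
\cite{Ke}, \cite{EL}. On moduli spaces of vector bundles with fixed
determinant it was proved in \cite{BBGN}, \cite{BBN}, by means of the
Hecke transformations of \cite{NR}.

Consider now vector bundles $E$ of rank $r\geq 3$ with a nondegenerate
symmetric form taking values in a fixed line bundle $L$. Their degree is
$d=r\deg L/2$. Biswas and G\'omez \cite[Theorem 5.3]{BG2} proved that the
projectivized Picard bundle on the moduli space of these orthogonal
bundles is stable if
$$
d>(2g-1)r \qquad\text{and}\qquad
g>\begin{cases}(r-1)/2 & \text{for $r$ odd,}\\
r/2+1&\text{for $r$ even.}\end{cases}
$$
On a given curve this covers finitely many ranks.

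We remove both hypotheses. For all $g\geq 2$, $r\geq 3$ and $d$, and on
every component of the moduli stack, \emph{the Picard sheaf is stable
whenever it is nonzero} (Theorem \ref{main}). It follows that the
projectivized Picard bundle on the moduli space is stable, for every
polarization, as soon as
$$
d>r(g-1)\, .
$$
This is the whole range, because for smaller $d$ the Picard sheaf has
rank at most one. On a few components with $g=2$ and $r\leq 4$ the
strictly semistable bundles form a divisor, and there only the statement
on the stack has a meaning.

The genus condition in \cite{BG2} serves to keep a Hecke cycle inside the
stable locus. We use Hecke lines in the stack, for which no such
condition is needed. The degree of a subsheaf is then estimated in two
ways from the leading Taylor coefficients of its sections at a point of
$X$. The first estimate uses the splitting type along a Hecke line. The
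second uses the filtration by order of vanishing, and it replaces the
Clifford type argument for which large degree was needed.

The two estimates apply to any almost simple group $G$ and any nontrivial
irreducible representation $V$. Let $\ell$ be the value of the highest
weight of $V$ on the coroot of the highest root. We show that the Picard
sheaf is stable if the associated vector bundles have slope at least
$$
g-1+(2\rk G+1)\ell
$$
(Theorem \ref{general}). This holds for every curve, every topological
type and every twist by a line bundle. For general $V$ the condition on
the slope cannot simply be dropped (Proposition \ref{example}).

Hecke lines for principal bundles appear in \cite{BGH}, and for
orthogonal bundles in \cite{CCL}. Hwang \cite{Hw} used Hecke curves to
prove stability of the tangent bundle of the moduli space of rank two
bundles. The closest recent work is that of Wang and Wen \cite{WW}. They
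prove stability of the dual of the Picard sheaf of $P(V)\otimes K_X$,
where $P$ runs over principal $G$--bundles, provided that $g\geq 3$,
$\ell\leq g-1$ and the center acts trivially on $V$. Among orthogonal
Picard bundles this concerns odd $r$ and $d=(2g-2)r$. Our first estimate
(Proposition \ref{first}), and its use together with the monotonicity of
vanishing sequences, follow the same lines as their argument. At the end
of the article we compare the results and comment on symplectic bundles.

\section{Preliminaries}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$. An
open subset is \emph{big} if its complement has codimension at least two.

Let $\SG$ be a semisimple simply connected group scheme over $X$, with
fiber $G$, and put $\fg=\operatorname{Lie}G$. Let $\SV$ be a vector
bundle on $X$ with a linear action of $\SG$, whose fiber is an
irreducible $G$--module $V$ of dimension $n>1$. Except for orthogonal
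bundles of rank four, $G$ will be almost simple. The stack $\SB$ of
$\SG$--torsors is smooth and irreducible
\cite[Proposition 1, Theorem 2]{He}. A torsor $P$ gives a vector bundle
$E=P\times^{\SG}\SV$ with
$$
\chi(E)=n\tau\, ,\qquad\text{where}\quad
\tau:=\frac{\deg \SV}{n}-g+1\, .
$$
These bundles form a vector bundle $\SE$ on $X\times\SB$, and we write
$\SE_x$ for its restriction to $\{x\}\times \SB$. Projections along $X$
are denoted by $p$. The \emph{Picard sheaf} is
$$
\SW=p_*\SE\, .
$$
It is reflexive, and its fiber at a general $P$ is $H^0(E)$. Let $N$ be
its rank. We denote by $\SW'$ the Picard sheaf of $\SV^\vee\otimes K_X$,
whose rank is the general value of $h^1(E)$.

Fix a line bundle $L$ and $r\geq 3$. Let $\SM$ be a connected component
of the stack of $L$--valued orthogonal bundles of rank $r$, the morphisms
being isometries, and choose $E_0\in\SM$. By the \emph{orthogonal case}
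we mean that $\SG$ is the simply connected cover of the group scheme
$\operatorname{SO}(E_0)$, and $\SV=E_0$. Then $P\mapsto E$ is a
surjection $\SB\to\SM$. It forgets a spin structure and an orientation,
so it is a composition of a $\mu_2$--gerbe and finite \'etale covers.

If $r=3$, then $\SG=\SL(F)$ for a rank two bundle $F$, and $E_0$ is the
tensor product of $\ad F$ with a line bundle. If $r=4$, the two rulings
of the quadrics in $\PP(E_0)$ define an \'etale double cover
$\pi:Y\to X$, and the isotropic planes form a $\PP^1$--bundle $\PP(F)$
over $Y$. Then $\SG$ is the Weil restriction of $\SL(F)$, and $\SB$ is
the stack of rank two bundles on $Y$ with determinant $\det F$. We call
$\SM$ \emph{split} if $r=4$ and $Y$ is disconnected. In that case
$$
\SB=\SB_1\times\SB_2\, ,\qquad E=F_1\otimes F_2\, ,
$$
where $\SB_j$ parametrizes rank two bundles $F_j$ on $X$ with a fixed
determinant.

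If $G$ is almost simple, then
\begin{equation}\label{pic}
\Pic\SB\cong\ZZ
\end{equation}
by \cite[Theorem 3]{He}. Applying this on $Y$, we get \eqref{pic} also
for non-split components of rank four. In the split case
$\Pic\SB=\Pic\SB_1\oplus\Pic\SB_2\cong\ZZ^2$
\cite[Proposition 1.5 and \S2.4]{BLS}.

An orthogonal bundle is \emph{stable} (respectively, \emph{semistable})
if its nonzero isotropic subbundles have slope less than (respectively,
at most) its own. Let $M$ be the moduli space of semistable bundles in
$\SM$; it is a normal projective variety. Let $\SM^0\subset\SM$ and
$M^0\subset M$ be the loci of stable bundles whose only isometries are
$\pm1$. The variety $M^0$ is smooth, and $\SM^0\to M^0$ is a
$\mu_2$--gerbe.

We call $\SM$ \emph{exceptional} if $g=2$ and either $r=3$ and $\deg F$
is even, or $\SM$ is split and some $\deg F_j$ is even. In these cases
the Kummer surface of strictly semistable rank two bundles gives a
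divisor in $M\setminus M^0$.

\begin{lemma}\label{big}
If $\SM$ is not exceptional, then $\SM^0\subset \SM$ and $M^0\subset M$
are big.
\end{lemma}

\begin{proof}
Consider the stack of pairs $(E,E')$, where $E'\subset E$ is isotropic of
rank $s$ and of a given slope $\mu(E')\geq\mu(E)$. Its dimension is
$-\chi(\mathfrak q)$, where $\mathfrak q$ is the bundle of skew
endomorphisms of $E$ preserving $E'$. By Riemann--Roch and
\cite[Lemma 3.8]{BG2}, this is smaller than $\dim\SM$ by
$$
(\mu(E')-\mu(E))\,s(r-s-1)+(g-1)\frac{s(2r-3s-1)}{2}\, .
$$
This integer is at least two unless $g=2$, $\mu(E')=\mu(E)$, and $(r,s)$
is $(3,1)$ or $(4,2)$. In the last case $\SM$ is split. In both cases
$E'$ corresponds to a line subbundle of $F$, or of some $F_j$, having the
same slope as that bundle. So $\SM$ would be exceptional.

An isometry of a stable $E$ has finite order \cite[Proposition 3.2]{Ra}.
An eigenbundle for an eigenvalue other than $\pm1$ would be isotropic and
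dual to another one, contradicting stability. So a stable bundle outside
$\SM^0$ is an orthogonal sum of two bundles of positive ranks $r_1,r_2$.
Such sums have codimension at least $r_1r_2(g-1)\geq 2$.

Thus $\SM^0$ is big. A divisor in $M\setminus M^0$ would be generically
Cartier, and its inverse image would give a divisor in
$\SM\setminus\SM^0$.
\end{proof}

Assume that $\SM$ is not exceptional and $N>0$. The sheaf $\SW$ is pulled
back from $\SM$, it is locally free on a big open substack, and $\pm 1$
acts on it by scalars. Hence $\PP(\SW)$ descends to a projective bundle
$\bP$ on a big open subset of $M$, the \emph{projectivized Picard
bundle}. For $d>(2g-2)r$ it is defined on all of $M^0$, and it is the
bundle studied in \cite{BG2}.

A proper projective subbundle of a projective bundle is locally of the
form $\PP(H)\subset\PP(W)$, and the lines $\det\Hom(W/H,H)$ glue to a
line bundle $\SN$. A projective bundle on a big open subset of a
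polarized normal variety is \emph{stable} if $\deg\SN<0$ for every such
subbundle defined on a big open subset. This is stability as a rational
principal $\operatorname{PGL}(N,\CC)$--bundle.

\section{Hecke lines}

Fix $x\in X$ and a local parameter $t$. Over the formal disc at $x$ we
identify $(\SG,\SV)$ with the constant pair $(G,V)$. Choose a maximal
torus and a Borel subgroup $B$ of $G$ containing it. Let $\theta$ be the
highest root; if $G=\Spin(4,\CC)$, take the positive root of one of the
two factors. Let $(e,h,f)$ be the $\mathfrak{sl}_2$--triple of $\theta$.
The \emph{level} of a $G$--module is the largest eigenvalue of $h$ on it.
We denote by $\ell$ the level of $V$.

The triple $(t^{-1}e,h,tf)$ integrates to a homomorphism
$\iota:\SL(2,\CC)\to G(\CC((t)))$. Let $I\subset G(\CC[[t]])$ be the
inverse image of $B$, and let $J$ be the parahoric subgroup generated by
$I$ and the image of $\iota$. Then $J/I=\SL(2,\CC)/B^-=\PP^1$, where the
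Lie algebra of $B^-$ is spanned by $h$ and $tf$. The stacks of torsors
with parahoric structures $I$ and $J$ at $x$ give a diagram
$$
\SB\longleftarrow\SB_I\too\SB_J
$$
of smooth proper maps, with fibers $G/B$ and $\PP^1$ respectively. A
\emph{Hecke line} is the restriction $\gamma:\PP^1\to\SB$ of the first
map to a fiber of the second. We write $\SE_\gamma$ for the pullback of
$\SE$ to $X\times\PP^1$.

Concretely, trivialize a torsor $P$ over the disc, so that the completed
stalk of $E$ is $\Lambda=V[[t]]$. The fiber of $\SE_\gamma$ over
$aB^-\in\PP^1$ is the bundle which equals $E$ outside $x$ and has
completed stalk $\iota(a)\Lambda$. The other Hecke lines at $x$ through
$P$ are obtained by conjugating $(B,e,h,f)$ by elements of $G$.

For a coherent sheaf $\SH$ on $\SB$ put
$$
m(\SH)=-\deg\gamma^*\det\SH\, .
$$
Hecke lines move in a connected family as $P$, $B$ and $x$ (or, in rank
four, the point of $Y$) vary, so $m$ does not depend on $\gamma$. The only
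exception is the split case, where there are two families and two
functions $m_1,m_2$. There $m$ stands for either of them.

\begin{definition}
The sheaf $\SW\neq 0$ is stable if every subsheaf $\SH\subset\SW$ of rank
$k$, with $0<k<N$, satisfies
$$
\frac{m(\SH)}{k}>\frac{m(\SW)}{N}\, .
$$
In the split case this is required for both $m_1$ and $m_2$.
\end{definition}

In the orthogonal case this applies in particular to all subsheaves
defined on $\SM$.

\begin{lemma}\label{free}
Fix $x$ and a closed substack $Z\subset\SB$ of codimension at least two.
For general $P$, a general Hecke line at $x$ through $P$ avoids $Z$ and
satisfies $\gamma^*\SW=p_*\SE_\gamma$.
\end{lemma}

\begin{proof}
The inverse image of $Z$ in $\SB_I$ has codimension at least two, so its
image in $\SB_J$ is a proper closed substack. Locally, $\SW$ and
$R^1p_*\SE$ are the kernel and cokernel of a map of vector bundles which
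computes cohomology after any base change. This persists on $\SB_I$ by
flatness. The cokernel is flat over a dense open substack of $\SB_J$, and
there the kernel commutes with restriction to the fibers.
\end{proof}

Considering $e$ as an endomorphism of $V$, define
$$
c_i=\sum_{s>i}\rk (e^s)\quad (i\geq 0)\, ,\qquad D=\sum_{i\geq 0}c_i\, .
$$
The sequence $c_i$ is nonincreasing, and $c_i=0$ for $i\geq\ell$. An
irreducible $\mathfrak{sl}_2$--summand of $V$ of dimension $j+1$
contributes $j(j+1)(j+2)/6$ to $D$. So $D$ is the Dynkin index of $V$,
and since $j\leq\ell$,
\begin{equation}\label{dynkin}
D\leq n\ell(\ell+2)/6\leq n\ell^2/2\, .
\end{equation}

\begin{lemma}\label{splitting}
Let $\gamma$ be a Hecke line at $x$ through $P$.
\begin{enumerate}
\item There is an exact sequence
$$
0\too E^-\boxtimes\SO_{\PP^1}\too\SE_\gamma\too\cS\too 0\, ,
$$
where $E^-\subset E$ is a subsheaf, and $\cS=\bigoplus_{c\geq 1}\cS_c$ is
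a vector bundle of degree $-D$ on $\{x\}\times\PP^1$, with $\cS_c$ a sum
of copies of $\SO(-c)$. For $c\geq 1$, the fiber at $P$ of the quotient
$\cS_{\geq c}=\bigoplus_{c'\geq c}\cS_{c'}$ is the following quotient of
$\Lambda$:
$$
\bigoplus_{i\geq 0}t^i\,(V/\ker e^{i+c})\, .
$$
\item We have $\gamma^*\SE_x=\bigoplus_w V^w\otimes\SO(w)$, where $V^w$
is the $w$--eigenspace of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one $\mathfrak{sl}_2$--summand of $V$, with weight
basis $v_0,\dots,v_j$ such that $ev_s=v_{s+1}$. For $b\in\ZZ$, the
vectors $t^{b-s}v_s$, $0\leq s\leq j$, span a subspace $T_b$ stable under
$\iota$ and isomorphic to $\Sym^j\CC^2$. The lattice $\Lambda$ is the
product of the spaces $\Lambda\cap T_b$. This space is $T_b$ for
$b\geq j$ and is zero for $b<0$. For $0\leq b<j$ it is the $B^-$--stable
subspace of dimension $b+1$, which consists of the binary forms divisible
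by the $(j-b)$-th power of a linear form. Its translates form the
subbundle $\SO(b-j)^{\oplus (b+1)}$ of $T_b\otimes\SO_{\PP^1}$.

Define $E^-$ by the invariant lattice $\prod_{b\geq j}T_b$. Then
$\cS=\bigoplus_{0\leq b<j}\SO(b-j)^{\oplus(b+1)}$, which has degree
$-j(j+1)(j+2)/6$. The vector $t^iv_s$ lies in $T_{i+s}$. It survives in
$\cS_{\geq c}$ exactly when $j-i-s\geq c$, that is, when
$e^{i+c}v_s\neq0$. This proves (1).

The bundle $\gamma^*\SE_x$ is homogeneous with fiber $\Lambda/t\Lambda$,
on which $tf$ acts trivially. Hence it is a sum of line bundles, one for
each $v_s$. Comparing $\Lambda\cap T_s$ with $t\Lambda\cap T_s$, the
degree of this line bundle is $-(s+1)(j-s)+s(j-s+1)=2s-j$, which is the
weight of $v_s$.
\end{proof}

\begin{proposition}\label{total}
The line bundle $\det Rp_*\SE$ has degree $-D$ on Hecke lines. The
integers $m(\SW)$ and $m(\SW')$ are nonnegative, and
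$$
m(\SW)+m(\SW')\leq D\, .
$$
\end{proposition}

\begin{proof}
On a general Hecke line, Lemmas \ref{free} and \ref{splitting} give an
exact sequence
\begin{equation}\label{long}
0\to H^0(E^-)\otimes\SO\to\gamma^*\SW\to\cS\to
H^1(E^-)\otimes\SO\to R^1p_*\SE_\gamma\to 0\, .
\end{equation}
This gives the first assertion and $m(\SW)\geq 0$; likewise
$m(\SW')\geq0$. It also gives $\deg R^1p_*\SE_\gamma=D-m(\SW)$. By
relative duality, the dual of $R^1p_*\SE_\gamma$ is $\gamma^*\SW'$, so
this degree is at least $m(\SW')$.
\end{proof}

In particular $m$ is not identically zero, so it is injective on
$\Pic\SB$ when \eqref{pic} holds. The next lemma passes from the stack to
the moduli space.

\begin{lemma}\label{descent}
Let $M^0$ be a smooth big open subset of a normal projective variety $M$.
Let $\SB^0\subset\SB$ be big, and let $q:\SB^0\to M^0$ be a composition
of finite \'etale covers and gerbes with finite band. Let $\bP$ be a
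projective bundle on a big open subset of $M^0$ whose pullback is
$\PP(\SW)$. If $\SW$ is stable, then $\bP$ is stable for every
polarization of $M$.
\end{lemma}

\begin{proof}
We first check that a line bundle on $\SB$ with positive degree on all
Hecke lines has a positive power with a nonzero section. In the split
case we treat each factor separately, so assume \eqref{pic}. The general
automorphism group is finite, so a power of the generator of $\Pic\SB$
has a nonzero rational section. Hence some prime divisor has nonzero
degree on Hecke lines. This degree is positive, because some Hecke line
is not contained in the divisor. The assertion now follows from
\eqref{pic}.

A proper subbundle of $\bP$ over a big open set $U$ gives a subbundle of
$\SW$ over $q^{-1}(U)$, which extends to a subsheaf $\SH\subset\SW$, say
of rank $k$. We have
$$
q^*\SN^{-1}=(\det\SH)^{-N}\otimes(\det\SW)^{k}\, ,
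$$
and by stability this has positive degree on all Hecke lines. So $\SN$ is
not torsion, and a positive power of $q^*\SN^{-1}$ has a nonzero section.
Sections of pulled back line bundles descend along gerbes and have norms
along finite covers. Therefore a positive power of $\SN^{-1}$ is given by
a nonzero effective divisor on $U$, and $\deg\SN<0$.
\end{proof}

\section{Degrees of subsheaves}

Let $\SH\subset\SW$ be a subsheaf of rank $k$, and fix $x\in X$. For
$i\geq 0$ put
$$
\SH(-ix)=\SH\cap p_*(\SE(-ix))\, ,\qquad
\SH_i=\SH(-ix)/\SH(-(i+1)x)\, .
$$
The coefficient of $t^i$ embeds $\SH_i$ in $\SE_x$. At a general $P$, the
fiber of $\SH$ is a subspace $H\subset H^0(E)$. The fiber
$H_i\subset E_x=V$ of $\SH_i$ consists of the coefficients of $t^i$ in
those sections of $H$ that vanish to order at least $i$. Put
$\rho_i=\dim H_i$. Then $k=\sum_i\rho_i$, and for every $b\geq 0$,
\begin{equation}\label{additive}
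m(\SH)=\sum_{i<b}m(\SH_i)+m(\SH(-bx))\, .
\end{equation}

\begin{proposition}\label{first}
For any $x$, for general $P$, and for a general conjugate of $e$,
$$
m(\SH)\geq\sum_{i\geq 0}\ \sum_{s>i}\dim e^sH_i\, .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{free} we may assume that $\SH$ is locally free along
$\gamma$ and that \eqref{long} holds. Then $\gamma^*\SH$ is a subsheaf of
$\gamma^*\SW$ of degree $-m(\SH)$. For $c\geq1$, let $R_c$ be the generic
rank of $\gamma^*\SH\to\cS_{\geq c}$, and let $\mathcal K_c$ be its
kernel. The sheaf $\mathcal K_1$ embeds in a trivial bundle, and
$\mathcal K_{c+1}/\mathcal K_c$ is a subsheaf of $\cS_c$ of rank
$R_c-R_{c+1}$. Hence
$$
m(\SH)\geq\sum_{c\geq1}c\,(R_c-R_{c+1})=\sum_{c\geq 1}R_c\, .
$$
Now $R_c$ is at least the rank at $P$, which is the rank of
$H\to\bigoplus_i t^i(V/\ker e^{i+c})$. This map respects the filtrations
by order in $t$, and the associated graded map has rank
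$\sum_i\dim e^{i+c}H_i$.
\end{proof}

The second estimate concerns the terms $m(\SH_i)$ in \eqref{additive}.

\begin{proposition}\label{second}
Let $\SU\subset\SE_x$ be a subsheaf of rank $\rho$, with fiber
$U\subset V$ at a general $P$. Then the $G$--submodule of
$\bigwedge^\rho V$ generated by $\bigwedge^\rho U$ has level at most
$m(\SU)$. In particular, $m(\SU)\geq 0$, and $m(\SU)\geq\ell$ if
$\rho=1$. If $G$ is almost simple and $m(\SU)=0$, then $U$ is $0$ or $V$.
\end{proposition}

\begin{proof}
Put $m=m(\SU)$, and let $\omega$ span $\bigwedge^\rho U$. On a general
Hecke line through $P$, Lemma \ref{splitting}(2) gives a map
$$
\SO(-m)\too\bigoplus_w\Big(\bigwedge\nolimits^\rho V\Big)^w\otimes\SO(w)
$$
whose image at $P$ is $\CC\omega$. So $\omega$ has no component of weight
less than $-m$ for a general conjugate of $h$. Equivalently, $u\omega$
has no such component for $h$ itself when $u\in G$ is general, and hence
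for all $u$. The weights of $h$ on the span of $G\omega$ are symmetric
about zero, so they lie in $[-m,m]$. The other assertions follow from the
irreducibility of $V$.
\end{proof}

For $i\geq -1$, let $W_i\subset V$ be the image of $H^0(E(-ix))$ under
the coefficient of $t^i$. So $H_i\subset W_i$ for $i\geq0$. Part (3)
below is the usual Petri map argument; for its use with spin bundles see
\cite[\S4.3]{Ox}.

\begin{lemma}\label{transversal}
For general $(P,x)$ and all $i\geq 0$, the following hold.
\begin{enumerate}
\item $H_{i+1}\subset H_i$ and $W_{i+1}\subset W_i$.
\item $\fg\cdot W_i\subset W_{i-1}$.
\item If $\fg\cdot W_0$ spans $V$, then $H^1(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a quasi-compact open substack of $\SB$ only finitely many $i$ give
nonzero spaces, so each $i$ may be treated separately.

(1) The dimension of $H\cap H^0(E(-(i+1)y))$ is constant for $y$ near
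$x$. So a section in this space for $y=x$ extends to a holomorphic family
$(t-y)^{i+1}v(t,y)$ of elements of $H$, where we identify $y$ with its
coordinate. The derivative in $y$ at $y=0$ lies in $H$ and begins with
$-(i+1)v(0,0)t^i$. Taking $\SH=\SW$ gives the second inclusion.

(2) The function $h^0(E(-ix))$ is constant near $P$ on the smooth stack
$\SB$. So every section $s=vt^i+\cdots$ of $E(-ix)$ extends to every
first order deformation of $P$. For $\xi\in\fg$, take the deformation
obtained by regluing with $1+\varepsilon t^{-1}\xi$. We get a section
$s'$ of $E$ on $X\setminus\{x\}$ such that
$s'+t^{-1}\xi s\in t^i\Lambda$. Hence $\xi v\in W_{i-1}$.

(3) If $H^1(E)\neq0$, some section of $E^\vee\otimes K_X$ is nonzero at
the general point $x$. By the residue theorem its value annihilates
$W_{-1}$. But $W_{-1}=V$ by (2).
\end{proof}

\begin{corollary}\label{line}
If $\rho_0=1$ for general $x$, then $m(\SH)\geq\ell k$.
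\end{corollary}

\begin{proof}
By Lemma \ref{transversal}(1), the sheaves $\SH_0,\dots,\SH_{k-1}$ have
rank one, and $\SH(-kx)=0$. Apply \eqref{additive} and Proposition
\ref{second}.
\end{proof}

\section{Stability of the orthogonal Picard bundle}

In this section we are in the orthogonal case, so $n=r$ and
$\tau=\deg L/2-g+1$. Note that $2\tau$ is an integer, and $\tau$ is an
integer if $r$ is odd. We identify $\fg$ with $\bigwedge^2V$, acting by
$$
(a\wedge b)v=\langle b,v\rangle a-\langle a,v\rangle b\, .
$$
Then $\fg\cdot v=v^\perp$ for every $v\neq 0$. If $r\geq4$, then
$e=a\wedge b$ with $a,b$ spanning an isotropic plane, so $\ell=1$ and
$D=2$. If $r=3$, then $V=\Sym^2\CC^2$, so $\ell=2$ and $D=4$. In all
cases
$$
D=2\ell\, .
$$

\begin{proposition}\label{rank}
For general $E\in\SM$, either one of $H^0(E)$ and $H^1(E)$ vanishes, or
both have dimension one. So $N=d-r(g-1)$ if $d>r(g-1)$, and $N\leq1$
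otherwise.
\end{proposition}

\begin{proof}
Suppose that $N$ and $N'=\rk\SW'$ are both positive. If $W_0$ contained
two independent vectors $v,v'$, then $\fg\cdot W_0$ would span
$v^\perp+v'^\perp=V$, contradicting Lemma \ref{transversal}(3). So
Corollary \ref{line} gives $m(\SW)\geq\ell N$. By symmetry
$m(\SW')\geq\ell N'$. Proposition \ref{total} now gives $N+N'\leq2$.
\end{proof}

\begin{theorem}\label{main}
Let $g\geq 2$ and $r\geq3$. Let $L$ be any line bundle, and let $\SM$ be
any component of the stack of $L$--valued orthogonal bundles of rank $r$
and degree $d=r\deg L/2$.
\begin{enumerate}
\item The Picard sheaf $\SW$ is stable if it is nonzero.
\item If $d>r(g-1)$ and $\SM$ is not exceptional, then the projectivized
Picard bundle $\bP$ is stable with respect to every polarization of $M$.
\end{enumerate}
\end{theorem}

Recall that there are no exceptional components if $g\geq3$ or $r\geq5$.

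\begin{proof}
Part (2) follows from (1) by Lemmas \ref{big} and \ref{descent}. For (1)
we may assume that $N\geq2$, so $N=r\tau$ by Proposition \ref{rank}. Let
$\SH\subset\SW$ have rank $k$, with $0<k<N$. Since $m(\SW)\leq2\ell$, it
is enough to show that
\begin{equation}\label{goal}
N\,m(\SH)>2\ell k\, .
\end{equation}
This is clear if $m(\SH)\geq2\ell$. Take $(P,x)$ general.

\smallskip
\emph{Case 1: $\rho_0=1$ and $N\geq3$.} Here \eqref{goal} follows from
Corollary \ref{line}.

\smallskip
\emph{Case 2: $\rho_0\geq2$ and $r\geq5$.} Let $v,v'\in H_0$ be
independent. The conjugates of $e=a\wedge b$ span the simple Lie algebra
$\bigwedge^2V$, so a general one pairs nontrivially with $v\wedge v'$.
This means that $ev$ and $ev'$ are independent. Hence $m(\SH)\geq2$ by
Proposition \ref{first}.

\smallskip
\emph{Case 3: $\rho_0\geq2$ and $r=3$.} The kernel of $e$ is a general
isotropic line, and the kernel of $e^2$ is its orthogonal complement. So
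$\dim eH_0=2$ and $\dim e^2H_0=1$. If $H_1\neq0$, then also
$\dim e^2H_1=1$, and Proposition \ref{first} gives $m(\SH)\geq4$. If
$H_1=0$, it gives $m(\SH)\geq3$, and $k=\rho_0$ is $2$ or $3$. As $N$ is
a multiple of $3$ larger than $k$, we have $3N>4k$.

\smallskip
\emph{Case 4: $\rho_0\geq2$ and $r=4$.} Write $V=V_1\otimes V_2$, and let
$e$ belong to the first factor. Its kernel is $\lambda\otimes V_2$, where
$\lambda\subset V_1$ is a general line. We have $eH_0\neq0$, so we may
assume that $m(\SH)=1$ and $\dim eH_0=1$. Then
$H_0\cap(\lambda\otimes V_2)$ is a hyperplane of $H_0$ for general
$\lambda$. Two such hyperplanes meet in zero, so $\rho_0=2$. The line
$\PP(H_0)$ meets every line of one ruling of the quadric, so it belongs
to the other ruling:
$$
H_0=V_1\otimes A_x\qquad\text{for a line }A_x\subset V_2\, .
$$
If $\SM$ is not split, the second factor computes the same number
$m(\SH)$. Then $\PP(H_0)$ belongs to both rulings, which is impossible.

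So $\SM$ is split, and by symmetry we may take $m=m_1$. Let $\SF_1,\SF_2$
be the universal bundles on $X\times\SB$. The lines $A_x$ define a
saturated rank one subsheaf $\SA\subset\SF_2$, which is a line bundle.
For general $x$, the sheaf $\SH_0$ is a subsheaf of full rank in
$\SF_{1,x}\otimes\SA_x$, and $\det\SF_{1,x}$ is trivial. By
\eqref{additive} and Proposition \ref{second},
$$
1=m(\SH)\geq m(\SH_0)\geq 2m(\SA_x)\, .
$$
Fix a general $F_2$, so that $F_2$ is stable. On $\SB_1\times\{F_2\}$ the
line bundle $\SA_x$ has a nonzero map to the trivial bundle with fiber
$F_{2,x}$. Hence $m(\SA_x)=0$, and $\SA_x$ is trivial there by
\eqref{pic}. Regular functions on $\SB_1$ are constant, because they
descend to the projective moduli space. So $A_x$ does not depend on
$F_1$.

We have found a line subbundle $A\subset F_2$ such that
$H\subset H^0(F_1\otimes A)$ for general $F_1$. Apply Lemma
\ref{transversal}(3) on $\SB_1$ to the bundles $F_1\otimes A$. Since
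$\mathfrak{sl}_2\cdot v=\CC^2$ for $v\neq0$, we get $H^1(F_1\otimes A)=0$.
As $\deg A<\mu(F_2)$, it follows that
$$
k\leq\chi(F_1\otimes A)<\tfrac12\chi(F_1\otimes F_2)=N/2\, ,
$$
which is \eqref{goal}.

\smallskip
\emph{Case 5: $N=2$.} Then $k=1$, and $r\tau=2$ forces $r=4$ and
$\deg L=2g-1$. Consider the stack of rank two bundles with a fixed
determinant of degree $\delta$ on a connected curve. By Proposition
\ref{total} the determinant of cohomology has $m=1$, so it generates the
Picard group. The automorphism $-1$ acts on it by $(-1)^\delta$.
Therefore
\begin{equation}\label{parity}
-1\ \text{ acts on a line bundle $\cL$ by }\ (-1)^{\delta\, m(\cL)}\, .
\end{equation}

If $\SM$ is split, then $\deg F_1+\deg F_2=\deg L$ is odd, so we may
assume that $\deg F_1$ is even. The automorphism $-1$ of $F_1$ acts by
$-1$ on $\SW$, and hence on $\det\SH$. This contradicts \eqref{parity},
so $\SH$ does not exist.

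If $\SM$ is not split, let $\sigma$ be the involution of $Y$. We have
$\pi^*E_0=F\otimes\sigma^*F\otimes Q$, where $Q$ is the line bundle of
$\pi^*\SG$--equivariant homomorphisms from $F\otimes\sigma^*F$ to
$\pi^*E_0$. Both of these bundles descend to $X$ together with the group
action. So $Q$ descends, and it has even degree. Comparing slopes gives
$\deg L=\deg F+\deg Q$, so $\deg F$ is odd. The automorphism $-1$ of a
rank two bundle on $Y$ acts trivially on the corresponding $E$, and hence
on $\det\SH$. By \eqref{parity}, $m(\SH)$ is even. It is positive by
Corollary \ref{line}, so $m(\SH)\geq2$. This completes the proof.
\end{proof}

Tensoring by a line bundle only changes $L$, so the theorem includes the
twisted Picard bundles of \cite{BG2}.

\section{Picard bundles for other representations}

Now let $G$ be any almost simple simply connected group, and put
$\kappa=\rk G$. The proof of the following theorem uses three lemmas on
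representations, which are proved after it.

\begin{theorem}\label{general}
If $\tau\geq(2\kappa+1)\ell$, then the Picard sheaf $\SW$ has rank
$n\tau$ and is stable.
\end{theorem}

\begin{proof}
Take $(P,x)$ general, and let $a\geq0$ be the smallest index with
$W_a\neq V$. By Lemma \ref{transversal}, a product of at most
$\kappa\ell$ elements of $\fg$ sends $W_{a+\kappa\ell}$ into $W_a$. Hence
$W_{a+\kappa\ell}=0$ by Lemma \ref{pbw}. Therefore
$$
n\tau\leq N=\sum_{i\geq0}\dim W_i<n(a+\kappa\ell)\, ,
$$
which gives $a>(\kappa+1)\ell\geq2\ell$. In particular $W_0=V$, so
$H^1(E)=0$ by Lemma \ref{transversal}(3). Thus
\begin{equation}\label{tail}
N=n\tau\, ,\qquad\sum_{i\geq a}\dim W_i=n(\tau-a)\, .
\end{equation}
Put $b=a-\ell$, so that $\kappa\ell<b<\tau$.

Let $\SH\subset\SW$ have rank $k$, with $0<k<N$. By Proposition
\ref{total} it suffices to show that $\tau\,m(\SH)>Dk/n$. Define
$$
\alpha=\frac1\ell\sum_{0\leq i<\ell}\rho_i\, ,\qquad
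\beta=\frac1\ell\sum_{\ell\leq i<2\ell}\rho_i\, ,\qquad
\phi=\sum_{0\leq i<\ell}m(\SH_i)\geq0\, .
$$
Lemma \ref{position}, applied to $\ker e^s$ and $H_i$, gives
$\dim e^sH_i\geq\rho_i\rk(e^s)/n$ for a general conjugate of $e$. Both
$c_i$ and $\rho_i$ are nonincreasing, so Proposition \ref{first} and
Chebyshev's sum inequality give
\begin{equation}\label{one}
m(\SH)\geq\frac1n\sum_{0\leq i<\ell}c_i\rho_i\geq\frac Dn\,\alpha\, .
\end{equation}
The same argument applies, at the same point $x$, to the subsheaf
$\SH(-\ell x)$ of the Picard sheaf of $\SV(-\ell x)$. Together with
\eqref{additive} it gives
\begin{equation}\label{two}
m(\SH)\geq\phi+\frac Dn\,\beta\, .
\end{equation}

Next we bound $k$. For $j<\ell$ and $i\geq a$ we have
$H_i\subset H_j\cap W_i$. So Lemma \ref{excess}, Proposition \ref{second}
and \eqref{tail} give
$$
\sum_{i\geq a}\rho_i\leq(\tau-a)\rho_j+\kappa\,m(\SH_j)\, .
$$
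Take the average over $0\leq j<\ell$. Since $a\geq2\ell$, we also have
$\sum_{\ell\leq i<a}\rho_i\leq b\beta$. Hence
\begin{equation}\label{three}
k\leq(\tau-b)\alpha+b\beta+\kappa\phi/\ell\, .
\end{equation}
Adding $\tau-b$ times \eqref{one} to $b$ times \eqref{two}, and using
\eqref{three}, we obtain
$$
\tau\,m(\SH)\geq\frac Dn\,k+\Big(b-\frac{D\kappa}{n\ell}\Big)\phi\, .
$$
The coefficient of $\phi$ is positive by \eqref{dynkin}, so we are done
if $\phi>0$.

If $\phi=0$, then $H_{\ell-1}$ is $0$ or $V$ by Proposition \ref{second}.
If it is $0$, then $k=\ell\alpha<\tau\alpha$. If it is $V$, then
$\alpha=n$ and $k<N=\tau\alpha$. In both cases \eqref{one} gives the
required strict inequality.
\end{proof}

Let $\mathrm U_s$ denote the span, in the enveloping algebra, of the
products of at most $s$ elements of $\fg$.

\begin{lemma}\label{pbw}
If $R$ is an irreducible $G$--module of level at most $m$, then
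$\mathrm U_{\kappa m}v=R$ for every nonzero $v\in R$.
\end{lemma}

\begin{proof}
The points of $\PP(R)$ where this fails form a closed $G$--stable set. So
we may assume that $v$ is a highest weight vector, of weight $\nu$.

The longest element of the Weyl group is the product of the reflections
in the roots $\beta_1,\dots,\beta_s$ of Kostant's cascade \cite{Ko}.
These are obtained by taking $\theta$, then the highest roots of the
components of the root system orthogonal to $\theta$, and so on. They are
pairwise orthogonal, so $s\leq\kappa$. They are long, except for one
simple root in type $G_2$ and in type $B_\kappa$ with $\kappa$ odd. Hence
$$
0\leq a_i:=\langle\nu,\beta_i^\vee\rangle\leq
\langle\nu,\theta^\vee\rangle\leq m\, .
$$
If $f_i$ is a root vector for $-\beta_i$, then
$f_s^{a_s}\cdots f_1^{a_1}v$ is a nonzero lowest weight vector. It lies
in $\mathrm U_{\kappa m}v$, which is $B$--stable and therefore equals $R$.
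\end{proof}

The next lemma is a standard averaging argument.

\begin{lemma}\label{position}
For subspaces $U,U'\subset V$ and general $u\in G$,
$$
\dim(uU\cap U')\leq\dim U\,\dim U'/n\, .
$$
\end{lemma}

\begin{proof}
The condition is Zariski open in $u$. Choose a Hermitian form on $V$
invariant under a maximal compact subgroup, and let $\Pi,\Pi'$ be the
orthogonal projections onto $U,U'$. For $u$ in that subgroup, the left
side is at most $\operatorname{tr}(u\Pi u^{-1}\Pi')$. By Schur's lemma
the average of this trace is the right side.
\end{proof}

\begin{lemma}\label{excess}
Let $W_a\supset W_{a+1}\supset\cdots$ be subspaces of $V$, eventually
zero, with $\fg\cdot W_{i+1}\subset W_i$. Let $U\subset V$ have dimension
$\rho$, and suppose that $\bigwedge^\rho U$ lies in a submodule of
$\bigwedge^\rho V$ of level at most $m$. Then
$$
\sum_{i\geq a}\dim(U\cap W_i)\leq
\frac{\rho}{n}\sum_{i\geq a}\dim W_i+\kappa m\, .
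$$
\end{lemma}

\begin{proof}
The closure of the $G$--orbit of $(U,W_\bullet)$, in a product of
Grassmannians, contains a $B$--fixed point. Passing to that point
preserves the hypotheses and can only increase the left side. So we may
assume that a generator $\omega$ of $\bigwedge^\rho U$ is a highest
weight vector. By Lemma \ref{pbw},
$u\omega\in\mathrm U_{\kappa m}\omega$ for all $u\in G$.

Define the order of a nonzero $v\in V$ to be the number of $i\geq a$ with
$v\in W_i$, and give $\bigwedge^\rho V$ the induced filtration. Using a
basis adapted to both $uU$ and $W_\bullet$, we see that $u\omega$ has
order $\sum_i\dim(uU\cap W_i)$. An element of $\fg$ lowers order by at
most one, on $V$ and hence on $\bigwedge^\rho V$. Therefore
$$
\sum_{i\geq a}\dim(uU\cap W_i)\geq\sum_{i\geq a}\dim(U\cap W_i)-\kappa m\, .
$$
Now take $u$ general and apply Lemma \ref{position}.
\end{proof}

\begin{corollary}
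Let $g\geq3$, and let $\Gamma$ be a connected reductive group whose
commutator subgroup $\Gamma'$ is almost simple of rank $\kappa$. Let $V$
be an irreducible $\Gamma$--module of level $\ell>0$. Let $M$ be the
moduli space of semistable $\Gamma$--bundles $P$ with a fixed topological
type and a fixed induced $\Gamma/\Gamma'$--bundle. If $\xi$ is a line
bundle with
$$
\mu(P(V)\otimes\xi)\geq g-1+(2\kappa+1)\ell\, ,
$$
then the projectivized Picard bundle, with general fiber
$\PP(H^0(P(V)\otimes\xi))$, is stable for every polarization of $M$.
\end{corollary}

\begin{proof}
Fix one such bundle $P_0$. Let $\SG$ be the twist by $P_0$ of the simply
connected cover of $\Gamma'$, and put $\SV=P_0(V)\otimes\xi$. Then $\SB$
maps onto the stack of the $\Gamma$--bundles in question by a gerbe with
finite band followed by a finite \'etale cover. A big open substack of
the latter is a gerbe, banded by the center of $\Gamma'$, over a smooth
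big open subset of $M$ (see \cite[\S13]{BLS} and
\cite[Proposition 2.1]{WW}). The center acts on $V$ by scalars, so
$\PP(\SW)$ descends. Apply Theorem \ref{general} and Lemma \ref{descent}.
\end{proof}

Theorem \ref{main} suggests that a nonzero Picard sheaf might be stable
for every irreducible representation. This is false, even when the moduli
space is smooth.

\begin{proposition}\label{example}
Let $g=2$, and let $\SB$ parametrize rank two bundles $F$ with a fixed
determinant of degree one. The Picard sheaf of
$\Sym^4F\otimes(\det F)^{-2}\otimes K_X$ has rank at least five and is
not stable.
\end{proposition}

\begin{proof}
Let $\vartheta$ be an even theta characteristic. The bundles
$\ad F\otimes\vartheta$ are $K_X$--valued orthogonal bundles, so the
parity of $h^0(\ad F\otimes\vartheta)$ is constant on $\SB$ \cite{Mu}.
For $F=A\oplus\SO_X$, Serre duality shows that it is the parity of
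$\chi(A\otimes\vartheta)+h^0(\vartheta)$, which is odd. By Proposition
\ref{rank}, the Picard sheaf $\cL$ of $\ad F\otimes\vartheta$ has rank
one, so it is a line bundle. Here $\SW'\cong\SW=\cL$, and Proposition
\ref{total} gives $m(\cL)\leq2$.

Now let $\SW$ be the sheaf in the statement. Squaring binary quadratic
forms embeds $\cL^{2}$ in $\SW$. We have $n=5$, $\tau=1$ and $D=20$.
Hence $N\geq5$, and it remains to compare the slopes. By Corollary
\ref{line}, $m(\cL)=2$. If $\SW$ were stable, we could only conclude that
$m(\SW)/N<4$, so we must show that $N=5$ and $m(\SW)=20$.

Put $T=\Sym^4F\otimes(\det F)^{-2}$, a self-dual direct summand of
$\operatorname{End}(\ad F)$ not containing the identity. We have
$h^1(T\otimes K_X)=h^0(T)$. The unstable bundles $F$ have codimension at
least two in $\SB$, and by Lemma \ref{big} there is a big open substack
on which the orthogonal bundle $\ad F$ is stable with isometries $\pm1$.
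There $F$ is stable, so by the Narasimhan--Seshadri theorem $\ad F$ comes
from a representation of $\pi_1(X)$ in $\operatorname{SO}(3,\mathbb R)$.
This representation is irreducible over $\mathbb R$, since otherwise
there would be further isometries. Having odd dimension, it is
irreducible over $\CC$. So $\ad F$ is a simple vector bundle, and
$H^0(T)=0$. Thus $R^1p_*\SE$ vanishes on a big open substack. It follows
that $N=5$, and $m(\SW)=D=20$ by Proposition \ref{total}. Therefore
$$
m(\cL^2)=4=m(\SW)/N\, ,
$$
and $\SW$ is not stable.
\end{proof}

For the standard representation of the symplectic group, $e$ has rank
one and $D=1$. Every nonzero subsheaf then has $m(\SH)\geq1\geq m(\SW)$,
by Propositions \ref{first} and \ref{total}. So the symplectic Picard
sheaf, studied in \cite{BG1}, is also stable in every genus $g\geq 2$ and
in every degree in which it is nonzero. The same remark for the special
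linear group gives the stack version of the result of \cite{BBN}. For
orthogonal bundles of rank at least four we have $D=2$, and the work lies
in controlling subsheaves with $m(\SH)=1$.

Unlike the range in Theorem \ref{main}, the bound in Theorem
\ref{general} is not claimed to be optimal. For the twist by $K_X$ and
representations trivial on the center, Wang and Wen need only
$\tau=g-1\geq\ell$, with $g\geq3$. Their argument uses the vanishing of
all the cohomology of $E(-\tau x)$ for general $(P,x)$. Theorem
\ref{general} needs no such vanishing, and so it allows fractional
slopes, special twists and non-constant group schemes. They ask
\cite{WW} whether the bound on $\ell$ can be dropped when $g\geq3$.
Proposition \ref{example} shows that it cannot be dropped when $g=2$. We
do not settle their question for $g\geq3$.

\end{document}
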